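\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsection}{\normalfont\itshape}{\thesubsection.\enspace}{1pt}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{A short proof of the one-component Liouville theorem\\
for the stationary MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
Liu and Luo recently showed that a smooth stationary MHD flow in $\R^3$ with
finite Dirichlet integral, tending to zero at infinity, is trivial as soon as
$u_3\in L^{p,\infty}$ and $b_3\in L^{q,\infty}$ for some $1\le p,q<2$.
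We give a short and elementary proof of this theorem, and of its variant for
equal viscosity and magnetic diffusivity.
The main step, square integrability of the pressure, follows from Plancherel's
theorem after cutting the low frequencies along the surface
$|\xi_3|=|\xi|^{2+\delta}$.
No Hardy space, maximal function, singular integral or iteration is used.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

This note concerns the equations of steady incompressible
magnetohydrodynamics (MHD) in $\R^3$,
\begin{equation}\label{eq:mhd}
\begin{cases}
-\nu\Delta u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla P=0,\\
-\eta\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u=0,\\
\Div u=\Div b=0.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the total
pressure $P$. The viscosity $\nu$ and the magnetic diffusivity $\eta$ are
arbitrary positive numbers. Points of $\R^3$ are written $x=(x_h,z)$ with
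$x_h\in\R^2$. By a \emph{$D$-solution} we mean a smooth solution of
\eqref{eq:mhd} such that
\begin{equation}\label{eq:background}
\nabla u,\nabla b\in L^2(\R^3),\qquad
|u(x)|+|b(x)|\to0\quad\text{as }|x|\to\infty.
\end{equation}
We call it \emph{trivial} if $u=b=0$ and $P$ is constant.

If one could multiply the two equations by $u$ and $b$ and integrate by parts
freely, one would get $\nu\|\nabla u\|_2^2+\eta\|\nabla b\|_2^2=0$, and every
$D$-solution would be trivial. The Liouville problem is to justify this
conclusion, although \eqref{eq:background} gives too little decay to discard
the flux through large spheres.

For the MHD and Hall--MHD systems, sufficient conditions were found by Chen, Li
and Wang~\cite{ChenLiWang} in terms of $\mathrm{BMO}^{-1}$ and Lorentz norms,
and by Cho, Neustupa and Yang~\cite{ChoNeustupaYang} in terms of the growth of
Lebesgue norms. Anisotropic conditions for MHD are due to Chae~\cite{Chae}.

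The problem is open even for the Navier--Stokes equations, the case $b=0$.
There the classical sufficient condition is $u\in L^{9/2}$
\cite[Theorem X.9.5]{Galdi}; refinements and alternatives appear in
\cite{ChaeWolf,KTW,Seregin}, and frequency-space approaches in
\cite{Lerner,Tan}.

More recent criteria involve a single component.
Vergara-Hermosilla~\cite{Vergara} used the radial velocity, and Liu and
Luo~\cite{LiuLuoNS} used the condition $u_3\in L^{3/2,\infty}$, both for the
Navier--Stokes equations. In~\cite{LiuLuo}, Liu and Luo reached every exponent
below $2$ and covered the full system \eqref{eq:mhd}. Our purpose is to give a
much simpler proof of the results of~\cite{LiuLuo}.

\subsection{Main results}

Function spaces are taken on $\R^3$ when no domain is shown. Recall that
$v\in L^{p,\infty}$ means that $|\{|v|>t\}|\le Ct^{-p}$ for some $C$ and all
$t>0$. The two statements below are Theorems~1.1 and~1.2 of~\cite{LiuLuo}.

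\begin{theorem}\label{thm:main}
Let $\nu,\eta>0$ and $1\le p,q<2$. Every $D$-solution with
$u_3\in L^{p,\infty}$ and $b_3\in L^{q,\infty}$ is trivial.
\end{theorem}

The second statement uses the Els\"asser fields $\zeta^\pm=u\pm b$.

\begin{theorem}\label{thm:elsasser}
Let $\nu=\eta>0$ and $1\le p<2$. Every $D$-solution for which at least one of
$\zeta_3^+$, $\zeta_3^-$ belongs to $L^{p,\infty}$ is trivial.
\end{theorem}

\subsection{Strategy of the proof}

As in~\cite{LiuLuo}, we show that $P\in L^2$ and then recover the energy
identity by truncating the values of $\zeta^\pm$. The first step is the hard
one. It rests on two equations for the pressure.

\begin{lemma}\label{lem:identities}
For a smooth solution of \eqref{eq:mhd},
\begin{align}
-\Delta P&=S:=\sum_{i,j=1}^3
(\partial_iu_j\,\partial_ju_i-\partial_ib_j\,\partial_jb_i),
\label{eq:poisson}\\
\partial_zP&=\Delta(\nu u_3)+\Div(b_3b-u_3u).\label{eq:vertical}
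\end{align}
\end{lemma}

\begin{proof}
Take the divergence, respectively the third component, of the first equation in
\eqref{eq:mhd}, and use $\Div u=\Div b=0$.
\end{proof}

Since $S\in L^1$, equation \eqref{eq:poisson} gives
$|\widehat P(\xi)|\le C|\xi|^{-2}$. This bound is square integrable for
$|\xi|>1$. It is also square integrable on the thin layer
$|\xi_3|\le|\xi|^{2+\delta}$ of the unit ball, for every $\delta>0$. In the
rest of the ball we divide the Fourier transform of \eqref{eq:vertical} by
$\xi_3$. The loss is a small negative power of the frequency, which the strict
inequalities $p,q<2$ absorb.

This observation, Proposition~\ref{prop:pressure}, is our contribution. It
replaces the heat-kernel decomposition and the iteration on the exponent of $P$
in \cite[Section~3]{LiuLuo}. It also removes the tools on which that argument
depends: the div--curl theorem of~\cite{CLMS}, the Hardy space $\mathcal H^1$,
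two maximal operators, and the Calder\'on--Zygmund estimates for $P$ and
$\nabla^2u$.

The use of \eqref{eq:vertical}, the mixed norm in Lemma~\ref{lem:product} and
the truncation argument of Section~\ref{sec:energy} all come
from~\cite{LiuLuo}; we prove everything we need from them. Our layer is a
frequency-side counterpart of the averages over long vertical segments used
there. For $\delta=0$ its boundary is the surface on which the two terms of the
Oseen symbol $|\xi|^2+i\xi_3$ balance; see \cite[Chapter~VII]{Galdi}.
An $L^2$ bound from the Hausdorff--Young inequality, followed by a truncation
that converges weakly, also appears in the work of De Nitti, Niebel and
Yang~\cite{DNY} on planar hypodissipative flows.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical inequalities, truncation, and a mixed norm}

We write $\widehat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$ and
$\xi=(\xi_h,\xi_3)$, and $r'$ is the exponent conjugate to $r$. We shall use the
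following inequalities of Hausdorff--Young~\cite{SteinWeiss}, Sobolev and
Gagliardo--Nirenberg~\cite{Nirenberg}:
\begin{align}
\|\widehat v\|_{L^{r'}(\R^d)}&\le C\|v\|_{L^r(\R^d)},
&&1\le r\le2,\label{eq:HY}\\
\|v\|_{L^6(\R^3)}&\le C\|\nabla v\|_{L^2(\R^3)},
&&v\in C_c^\infty(\R^3),\label{eq:sobolev}\\
\|v\|_{L^{6/\theta}(\R^2)}&\le
C_\theta\|v\|_{L^6(\R^2)}^\theta\|\nabla v\|_{L^2(\R^2)}^{1-\theta},
&&0<\theta<1,\quad v\in L^6(\R^2).\label{eq:GN}
\end{align}

Fix a smooth $\chi:\R\to[0,1]$ that vanishes near $0$ and equals $1$ outside
$(-1,1)$, and put $T_\varepsilon(t)=\int_0^t\chi(\tau/\varepsilon)\,d\tau$.
If $v$ is a smooth function on $\R^3$ that tends to zero at infinity and has
$\nabla v\in L^2$, then
\[
T_\varepsilon(v)\in C_c^\infty,\qquad
|T_\varepsilon(v)-v|\le\varepsilon,\qquad
|\nabla T_\varepsilon(v)|\le|\nabla v|.
\]
The gradients are thus bounded in $L^2$ and converge in distributions, so
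\begin{equation}\label{eq:weak}
\nabla T_\varepsilon(v)\rightharpoonup\nabla v
\quad\text{weakly in $L^2$ as }\varepsilon\to0.
\end{equation}
Moreover $v\in L^6$, by \eqref{eq:sobolev} and Fatou's lemma. In particular,
every $D$-solution has $u,b\in L^6\cap L^\infty$.

Let $L_h^r$ denote the $L^r$ norm in $x_h$ at fixed $z$, and set
$\|F\|_{L_z^1L_h^s}=\int_\R\|F(\cdot,z)\|_{L_h^s}\,dz$.

\begin{lemma}\label{lem:product}
Let $6/5<m<2$ and $s=4m/(6-m)\in(1,2)$. If $v\in L^m$, $w\in L^6$ and
$\nabla w\in L^2$, then $vw\in L_z^1L_h^s$.
\end{lemma}

\begin{proof}
Put $\theta=\frac3m-\frac32\in(0,1)$. Then
$\frac1s=\frac1m+\frac\theta6=1-\frac{1-\theta}2$. For almost every $z$,
H\"older's inequality and \eqref{eq:GN} give
\[
\|vw\|_{L_h^s}\le\|v\|_{L_h^m}\|w\|_{L_h^{6/\theta}}
\le C\|v\|_{L_h^m}\|w\|_{L_h^6}^\theta\|\nabla w\|_{L_h^2}^{1-\theta}.
\]
Since $\frac1m+\frac\theta6+\frac{1-\theta}2=1$, H\"older's inequality in $z$
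bounds the integral of the right side by
$C\|v\|_m\|w\|_6^\theta\|\nabla w\|_2^{1-\theta}$.
\end{proof}

\subsection{Normalized pressure}

\begin{lemma}\label{lem:normalization}
After a constant is added to it, the pressure of a $D$-solution is a tempered
distribution whose Fourier transform is the locally integrable function
$|\xi|^{-2}\widehat S(\xi)$. In particular,
$|\widehat P(\xi)|\le\|S\|_1|\xi|^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:background}, $S\in L^1$. Its Newtonian potential
$\Pi=(4\pi|x|)^{-1}*S$ lies in $L^1+L^6$, because the kernel does, and
$\widehat\Pi=|\xi|^{-2}\widehat S$. By \eqref{eq:poisson} the field
\[
h=\nabla(P-\Pi)=\nu\Delta u-\Div(u\otimes u-b\otimes b)-\nabla\Pi
\]
is harmonic, so $h=h*\varphi$ for a radial $\varphi\in C_c^\infty$ of integral
one. The right side consists of derivatives of functions in $L^1+L^6$. Moving
these derivatives onto $\varphi$ shows that $h\in L^6$. A harmonic function in
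$L^6$ vanishes, so $P-\Pi$ is constant.
\end{proof}

From now on $P$ is normalized in this way.

\section{Structure lemma}\label{sec:pressure}

The next statement makes no reference to \eqref{eq:mhd}.

\begin{proposition}\label{prop:pressure}
Let $P$ be a tempered distribution on $\R^3$ whose Fourier transform is a
function with $|\widehat P(\xi)|\le A|\xi|^{-2}$. Assume that
\begin{equation}\label{eq:directional}
\partial_zP=\Delta f+\Div F,\qquad
f\in L^m,\qquad F\in L^2\cap L_z^1L_h^s,
\end{equation}
for some $m,s\in(1,2)$. Then $P\in L^2$.
\end{proposition}

\begin{proof}
Let $\widetilde F(\xi_h,z)$ be the Fourier transform of $F$ in $x_h$ alone, and
put $g(\xi_h)=\int_\R|\widetilde F(\xi_h,z)|\,dz$. By \eqref{eq:HY} and
Minkowski's inequality,
\[
\|\widehat f\|_{L^{m'}(\R^3)}\le C\|f\|_m,\qquad
\|g\|_{L^{s'}(\R^2)}\le C\|F\|_{L_z^1L_h^s}.
\]
As $m',s'>2$, H\"older's inequality shows that
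\begin{equation}\label{eq:room}
I:=\int_{|\xi|\le1}|\xi|^{-2\delta}|\widehat f(\xi)|^2\,d\xi<\infty,\qquad
J:=\int_{|\xi_h|\le1}|\xi_h|^{-\delta}g(\xi_h)^2\,d\xi_h<\infty
\end{equation}
whenever $0<\delta<\min\{\frac3m-\frac32,\frac4s-2\}$. Fix such a $\delta$ and
divide frequency space into
\[
\Omega_1=\{|\xi|>1\},\qquad
\Omega_2=\{|\xi|\le1,\ |\xi_3|\le|\xi|^{2+\delta}\},\qquad
\Omega_3=\{|\xi|\le1,\ |\xi_3|>|\xi|^{2+\delta}\}.
\]

On $\Omega_1\cup\Omega_2$ we use only the bound $A|\xi|^{-2}$. The sphere of
radius $r\le1$ meets $\Omega_2$ in a zone of height $2r^{2+\delta}$, whose area
is $4\pi r^{3+\delta}$. Hence
\[
\int_{\Omega_1\cup\Omega_2}|\widehat P|^2\,d\xi
\le4\pi A^2\Bigl(\int_1^\infty r^{-2}\,dr+\int_0^1r^{\delta-1}\,dr\Bigr)
=4\pi A^2\Bigl(1+\frac1\delta\Bigr).
\]

On $\Omega_3$ we use \eqref{eq:directional}, which says that
$i\xi_3\widehat P=-|\xi|^2\widehat f+i\xi\cdot\widehat F$ almost everywhere.
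Since $\widehat F$ is the Fourier transform of $\widetilde F$ in $z$, we have
$|\widehat F(\xi)|\le g(\xi_h)$, and so
\[
|\widehat P(\xi)|\le|\xi|^{-\delta}|\widehat f(\xi)|
+\frac{|\xi|}{|\xi_3|}\,g(\xi_h)\qquad\text{a.e.\ in }\Omega_3.
\]
For fixed $\xi_h$ with $0<|\xi_h|\le1$, the section of $\Omega_3$ is contained
in $\{|\xi_h|^{2+\delta}<|\xi_3|\le1\}$, and
\[
\int_{|\xi_h|^{2+\delta}<|\xi_3|\le1}
\frac{|\xi_h|^2+\xi_3^2}{\xi_3^2}\,d\xi_3
\le2|\xi_h|^{-\delta}+2\le4|\xi_h|^{-\delta}.
\]
Therefore $\int_{\Omega_3}|\widehat P|^2\,d\xi\le2I+8J$. Thus
$\widehat P\in L^2$, and $P\in L^2$ by Plancherel's theorem.
\end{proof}

\section{\texorpdfstring{An $L^2$ pressure criterion}{An L2 pressure criterion}}
\label{sec:energy}

The following is Proposition~4.1 of~\cite{LiuLuo}. The proof is theirs, written
with the smooth truncation $T_\varepsilon$.

\begin{proposition}\label{prop:energy}
A $D$-solution with $P\in L^2$ is trivial.
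\end{proposition}

\begin{proof}
The sum and the difference of the first two equations in \eqref{eq:mhd} are
\begin{equation}\label{eq:elsasser}
-\Delta(\nu u\pm\eta b)+(\zeta^\mp\cdot\nabla)\zeta^\pm+\nabla P=0.
\end{equation}
Multiply the $i$th component by $T_\varepsilon(\zeta_i^\pm)\in C_c^\infty$ and
integrate. With $\Psi_\varepsilon(t)=\int_0^tT_\varepsilon(\tau)\,d\tau$, the
transport term is the divergence of the compactly supported field
$\Psi_\varepsilon(\zeta_i^\pm)\zeta^\mp$, so it drops out. If $e_i$ is the
$i$th coordinate vector, what remains is
\[
\int_{\R^3}\bigl(\nabla(\nu u_i\pm\eta b_i)-Pe_i\bigr)
\cdot\nabla T_\varepsilon(\zeta_i^\pm)\,dx=0.
\]
The first factor is in $L^2$, so \eqref{eq:weak} lets us replace
$T_\varepsilon(\zeta_i^\pm)$ by $\zeta_i^\pm$. Summation over $i$ gives
\[
\int_{\R^3}\nabla(\nu u\pm\eta b):\nabla(u\pm b)\,dx
=\int_{\R^3}P\Div\zeta^\pm\,dx=0.
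\]
Adding the two identities, we find
$\nu\|\nabla u\|_2^2+\eta\|\nabla b\|_2^2=0$. Hence $u=b=0$ by
\eqref{eq:background}, and then $\nabla P=0$ by \eqref{eq:mhd}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $m$ with $\max\{p,q,6/5\}<m<2$, and let $s=4m/(6-m)$. A bounded function
$v\in L^{p,\infty}$ belongs to $L^m$, since
\begin{equation}\label{eq:layer}
\int_{\R^3}|v|^m\,dx=m\int_0^{\|v\|_\infty}t^{m-1}|\{|v|>t\}|\,dt
\le C\int_0^{\|v\|_\infty}t^{m-p-1}\,dt<\infty.
\end{equation}
The same holds with $q$ in place of $p$, so $u_3,b_3\in L^m$. By
\eqref{eq:vertical}, the equation in \eqref{eq:directional} holds with
\[
f=\nu u_3\in L^m,\qquad F=b_3b-u_3u.
\]
Here $F\in L^m\cap L^\infty\subset L^2$ because $u$ and $b$ are bounded, and
$F\in L_z^1L_h^s$ by Lemma~\ref{lem:product}. Lemma~\ref{lem:normalization} and
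Proposition~\ref{prop:pressure} give $P\in L^2$, and
Proposition~\ref{prop:energy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elsasser}]
Take the sign for which $\zeta_3^\pm\in L^{p,\infty}$, and choose $m$ with
$\max\{p,6/5\}<m<2$. Then $\zeta_3^\pm\in L^m$ by \eqref{eq:layer}. As
$\nu=\eta$, the third component of \eqref{eq:elsasser} is
\[
\partial_zP=\Delta(\nu\zeta_3^\pm)-\Div(\zeta_3^\pm\zeta^\mp).
\]
The preceding proof now applies with $f=\nu\zeta_3^\pm$ and
$F=-\zeta_3^\pm\zeta^\mp$.
\end{proof}

\begin{remark}
The argument needs $\delta>0$, because the integral of $|\xi|^{-4}$ over
$\Omega_2$ equals $4\pi/\delta$, while the range of $\delta$ allowed in
\eqref{eq:room} shrinks to nothing as $m\to2$. We make no claim about the
endpoint exponent $2$, which is also left open in~\cite{LiuLuo}.
\end{remark}

\end{document}
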